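\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On the commensurability rule for local exclusion conditions\\ and its connection with block Vandermonde determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Bin}{\mathrm{Bin}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{eg}{Example}

\begin{document}
\maketitle

In this paper, we settle the general commensurability rule proposed by B.~Yang for quantum Hall states
in which no droplet of $n$ orbitals contains more than $m$ electrons.
The rule predicts a unique densest state, of filling factor $m/(2n-m)$.
We show that it is false whenever $m$ and $n-m$ are at least $200$,
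and we determine the largest density asymptotically.
We also construct, for all $n$ and $m$, a state with exactly the predicted number of orbitals,
and we prove the whole rule when $m=2$ and when the number of electrons is $2m$.

\section{Introduction}
Many model states of the fractional quantum Hall effect are characterized by something that never happens in them.
In the Laughlin state of filling factor $1/3$ \cite{Lau}, the two innermost orbitals around a point never hold two electrons.
In the Moore--Read state \cite{MR}, the three innermost orbitals never hold three.
Yang \cite{Yang} proposed to take such \textit{local exclusion conditions} as definitions:
one fixes $m<n$, and requires that the $n$ innermost orbitals around any point of the sphere hold at most $m$ electrons.
His computations showed a striking regularity.
For $km$ electrons, a rotationally invariant state of this kind first appears when there are $(2n-m)k-2(n-m)$ orbitals, and it is then unique.
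He formulated this as a general rule, which attaches a quantum Hall state of filling factor $m/(2n-m)$ to every pair $(n,m)$.
The formalism has since been applied to elementary excitations and to the state at filling factor $2/5$ \cite{YB,YWP}.

For $m=1$ and for $m=n-1$ the rule amounts to the known characterizations of the Laughlin states and the Read--Rezayi states \cite{RR}.
Three-body conditions of small degree, like those which occur for $m=2$ and $n\le 5$, were studied in \cite{SRC,JRS}.
For general $(n,m)$ the rule has, to our knowledge, rested on numerical evidence,
and even the existence of the predicted state was not known.

Our main result says that the rule is false.
According to the rule, a large system needs $2(n-m)/m$ holes per electron.
We show that $1.9(n-m)/m$ holes per electron suffice once $m$ and $n-m$ are at least $200$.
As these two numbers grow, the constant $1.9$ can be replaced by any constant larger than $1$, and this is best possible.
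The proof is a dimension count, in the spirit of the quantum Lov\'asz local lemma (see \cite{SMLM}).
Conditions at different points of the sphere do not act on disjoint sets of orbitals,
and we use Harris' correlation inequality in place of the local lemma.

The regularity seen in the computations is nevertheless no accident.
For all $(n,m)$ and $k$ we give an invariant state with exactly the predicted number of orbitals,
as a Gaussian moment of a block Vandermonde determinant.
We prove that it is the unique densest state if $m=2$ or $k=2$.
We do not locate the exact boundary between the pairs $(n,m)$ for which the rule holds and those for which it fails.

In section 2 we fix the notation, state the rule, and prove the main result.
In section 3 we construct the predicted states.
In section 4 we treat the cases $m=2$ and $k=2$.

\section{Local exclusion conditions on the sphere}
\subsection{Preliminaries}
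Let $N\ge1$ and $d\ge0$, and let $V$ be the space of polynomials in $z$ of degree less than $N+d$.
It is an irreducible representation of $SL_2=SL_2(\CC)$.
We put $\HH_{N,d}=\bigwedge^NV$, the space of states with $N$ \textit{electrons} and $d$ \textit{holes}.
Its elements are the antisymmetric polynomials $\Psi=\Delta P$ in $z_1,\ldots,z_N$,
where $\Delta=\prod_{i<j}(z_i-z_j)$ and $P$ is symmetric of degree at most $d$ in each variable.
The word \textit{invariant} always refers to $SL_2$, unless another group is named.

\begin{defn}
Let $m,s\ge1$ and $n=m+s$.
A state $\Psi$ satisfies the condition $C(m,s)$ at $t\in\CC$ if every Slater determinant
$(z-t)^{j_1}\wedge\cdots\wedge(z-t)^{j_N}$ occurring in $\Psi$ has at most $m$ exponents smaller than $n$.
We denote by $Z_{N,d}\subset\HH_{N,d}$ the space of states which satisfy $C(m,s)$ at every $t\in\CC$.
\end{defn}

This is the condition written $\{n,m,n\}$ in \cite{Yang}. It is empty if $N\le m$.
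If $N>m$, then by antisymmetry it is equivalent to
\begin{equation}
\Psi\in\bigl((z_1-t)^n,\ldots,(z_{m+1}-t)^n\bigr). \label{ideal}
\end{equation}
The ideal in (\ref{ideal}) is primary.
So in testing (\ref{ideal}) we may cancel any factor which does not vanish identically on $z_1=\cdots=z_{m+1}=t$.

The condition can also be written $\Psi\in\bigwedge^{N-m}V_t\wedge\bigwedge^mV$,
where $V_t\subset V$ consists of the elements vanishing to order $n$ at $t$.
In this form it makes sense for all $t\in\PP^1$, is closed in $t$, and is compatible with the action of $SL_2$.
Hence the elements of $Z_{N,d}$ satisfy it at $\infty$ too, and $Z_{N,d}$ is an $SL_2$-submodule.
An invariant state lies in $Z_{N,d}$ as soon as it satisfies $C(m,s)$ at $t=0$, which is the form used in \cite{Yang}.

Let $B_r$ be the space of binary forms of degree $r$.
The polynomials $P$ above are the polynomials of degree at most $d$ in the elementary symmetric functions.
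So division by $\Delta$ identifies $\bigoplus_d\HH_{N,d}$ equivariantly with the graded ring $\CC[B_N]$.
By (\ref{ideal}), $\bigoplus_dZ_{N,d}$ becomes an $SL_2$-stable homogeneous ideal of this ring.

There is a simple bound on the density:
\begin{prop}
If $N+d\ge n$ and $Z_{N,d}\ne0$, then $d\ge sN/m$.
\label{easy}
\end{prop}
\begin{proof}
Give $V$ an $SU(2)$-invariant inner product, so that the monomials are orthogonal,
and let $\Pi$ be the orthogonal projection of $\HH_{N,d}$ onto $Z_{N,d}$.
The linear form $A\mapsto\mathrm{tr}(\Pi A)/\dim Z_{N,d}$ on $\mathfrak{gl}(V)$ is invariant.
By Schur's lemma it equals $\frac{N}{N+d}\mathrm{tr}_V(A)$.
Taking for $A$ the projection onto the span of $1,z,\ldots,z^{n-1}$, we get $nN/(N+d)\le m$.
\end{proof}

\subsection{The commensurability rule}
In our notation the rule of \cite[Eqs.~(2), (3) and the discussion of Table~I]{Yang} reads as follows.
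Let $m,s\ge1$, $k\ge2$ and $N=km$.
\begin{itemize}
\item[(E)] For $d=2s(k-1)$, the space $Z_{N,d}$ contains a nonzero invariant.
\item[(U)] This invariant is unique up to a scalar.
\item[(M)] For $d<2s(k-1)$, the space $Z_{N,d}$ contains no nonzero invariant.
\end{itemize}
Yang also reports that there are no states of nonzero spin for $d\le2s(k-1)$.

For example, for $m=1$ the predicted state is the Laughlin state $\Delta^{2s+1}$,
and for $s=1$ it is the Read--Rezayi state.
Yang finds the Haffnian state for $(m,s)=(2,2)$, and a state of filling factor $3/7$ for $(m,s)=(3,2)$.
For large $k$, statement (M) asks for twice as many holes as Proposition \ref{easy} does.

\subsection{Main result}
The following theorem shows that this factor $2$ disappears when $m$ and $s$ are large.

\begin{thm}
For every $\kappa>1$ there is a number $\mu_0$ with the following property.
If $m,s\ge\mu_0$, then for every sufficiently large even $N$ there is an integer $d\le\kappa sN/m$
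such that $Z_{N,d}$ contains a nonzero invariant.
For $\kappa=1.9$ one can take $\mu_0=200$.

If $m,s\ge200$, then both \textup{(U)} and \textup{(M)} fail for all sufficiently large $k$ divisible by $4$.
\label{main}
\end{thm}

\begin{eg}
Let $m=s$. The rule predicts the filling factor $1/3$ for every $m$.
For $m=200$ there are arbitrarily large invariant states with $N/(N+d)\ge10/29$.
By Theorem \ref{main} and Proposition \ref{easy}, the largest limiting filling factor tends to $1/2$ as $m\to\infty$.
\end{eg}

We need four lemmas.
The first replaces the condition at all points by a stronger condition at finitely many points.

\begin{lem}
Let $N>m$, $0\le a<m$ and $b\ge0$.
Suppose that $\Psi\in\HH_{N,d}$ satisfies $C(m-a,s+b)$ at $K$ distinct points of $\CC$, where $K(a+1)(b+1)>(m+1)d$.
Then $\Psi\in Z_{N,d}$.
\label{points}
\end{lem}
\begin{proof}
Write $\Psi=\Delta P$ and put $\Phi=P\prod_{i<j\le m+1}(z_i-z_j)$.
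By the remark after (\ref{ideal}), both conditions can be tested on $\Phi$.
For integers $0\le\alpha_1<\cdots<\alpha_{m+1}$ let
\[
c_\alpha(t)=(\partial_1^{\alpha_1}\cdots\partial_{m+1}^{\alpha_{m+1}}\Phi)(t,\ldots,t,z_{m+2},\ldots,z_N).
\]
We have to show that $c_\alpha=0$ if $\alpha_{m+1}<n$.
The total degree of $\Phi$ in $z_1,\ldots,z_{m+1}$ is at most $\binom{m+1}{2}+(m+1)d$,
so the degree of $c_\alpha$ in $t$ is at most $(m+1)d$.

Differentiation in $t$ raises one entry of $\alpha$ by $1$, in all possible ways,
and the terms with two equal entries vanish by antisymmetry.
Thus the $r$-th derivative of $c_\alpha$ is a linear combination of the $c_\beta$
with $\beta$ strictly increasing, $\beta_i\ge\alpha_i$ and $\sum_i(\beta_i-\alpha_i)=r$.
Let $t$ be one of the $K$ points and suppose $c_\beta(t)\ne0$.
Then $\beta_{m-a+1}\ge m-a+s+b$, so $\beta_i\ge i-1+s+b$ for the $a+1$ indices $i\ge m-a+1$.
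Since $\alpha_i\le i+s-2$, we get $r\ge(a+1)(b+1)$.
Hence $c_\alpha$ has $K$ zeros of order at least $(a+1)(b+1)$, and so it is zero.
\end{proof}

Let $W$ be a vector space of dimension $D$, and fix $0<\rho<1$.
For a graded quotient algebra $A$ of $\bigwedge W$ we put
\[
\pi(A)=\sum_j\rho^j(1-\rho)^{D-j}\dim A_j .
\]
We write $\Bin(l)$ for a binomial random variable with $l$ trials and success probability $\rho$.
Harris' inequality \cite{Har} says that if $S$ is a random set containing each element independently,
and $\mathcal F,\mathcal G$ are families closed under taking subsets,
then $\Pr(S\in\mathcal F\cap\mathcal G)\ge\Pr(S\in\mathcal F)\Pr(S\in\mathcal G)$.
We carry it over to exterior algebras by the usual method of standard monomials (see for example \cite{SW}).

\begin{lem}
Let $A$ be a graded quotient of $\bigwedge W$.
\begin{itemize}
\item[\textup{(i)}] If $U\subset W$ has dimension $l$, and $A'$ is the quotient of $A$ by the ideal generated by $\bigwedge^{h+1}U$,
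then $\pi(A')\ge\Pr(\Bin(l)\le h)\,\pi(A)$.
\item[\textup{(ii)}] The ratio $\dim A_j/\binom Dj$ is weakly decreasing in $j$.
\end{itemize}
\label{harris}
\end{lem}
\begin{proof}
Take a basis $e_1,\ldots,e_D$ of $W$ whose first $l$ members span $U$.
For $S\subset\{1,\ldots,D\}$ let $e_S$ be the corresponding monomial,
and let $o(S)$ be the number of elements of $S$ not exceeding $l$.
The numbers $\omega(S)=\sum_{i\in S}2^i-2^{D+1}o(S)$ are distinct.
Let $\mathcal F$ consist of the sets $S$ such that, in $A$,
the monomial $e_S$ is not in the span of the $e_T$ with $\omega(T)<\omega(S)$.
The $e_S$ with $S\in\mathcal F$ form a basis of $A$.
Since $\omega$ is additive, multiplying a relation by $e_i$ shows that $\mathcal F$ is closed under taking subsets.
Counting the pairs $T\subset S$ in $\mathcal F$ with $|T|=j$ and $|S|=j+1$ gives (ii).

The ideal in (i) is spanned by the $e_S$ with $o(S)>h$, and these sets form an initial segment for $\omega$.
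So those of them which lie in $\mathcal F$ index a basis of the ideal.
If $S$ contains each element independently with probability $\rho$, we therefore have
$\pi(A)=\Pr(S\in\mathcal F)$ and $\pi(A')=\Pr(S\in\mathcal F,\ o(S)\le h)$.
Now (i) follows from Harris' inequality.
\end{proof}

The third lemma is a form of the Chernoff bound. Put $\gamma(\theta)=4\theta/(1+\theta)^2$, so that $\gamma(\theta)=\gamma(1/\theta)$.

\begin{lem}
Let $u,v$ be positive integers, and define $\theta$ by $\rho/(1-\rho)=\theta u/v$.
If $\theta\le1$ then $\Pr(\Bin(u+v)\ge u)\le\gamma(\theta)^{\min(u,v)}$.
If $\theta\ge1$ then $\Pr(\Bin(u+v)\le u)\le\gamma(\theta)^{\min(u,v)}$.
\label{tail}
\end{lem}
\begin{proof}
In both cases the probability is at most $\EE\,\theta^{u-\Bin(u+v)}=e^{-g}$,
where $g=(u+v)\log y-u\log\theta$ and $y=(v+u\theta)/(u+v)$.
For fixed $\theta$ we have $\partial g/\partial v=\log y+1/y-1\ge0$ and $\partial g/\partial u=\log(y/\theta)+\theta/y-1\ge0$.
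Replacing both $u$ and $v$ in $g$ by their minimum gives the claim.
\end{proof}

A dimension count does not produce invariants directly.
The last lemma removes the spin of a state at the cost of a few more holes.

\begin{lem}
There is an absolute constant $C$ with the following property.
Let $N\ge10$ be even, and let $I\subset\CC[B_N]$ be an $SL_2$-stable homogeneous ideal.
If $I_d$ has a submodule isomorphic to $B_r$, then $I_{d'}$ contains a nonzero invariant for some
$d'\le d+r/(N-2)+C\log N$.
\label{spin}
\end{lem}
\begin{proof}
A \textit{covariant} of degree $d$ and order $r$ is an equivariant polynomial map $B_N\to B_r$, homogeneous of degree $d$.
Nonzero covariants have even order, because $N$ is even.
By assumption there is a nonzero covariant $F$ of degree $d$ and order $r$ whose coordinates lie in $I$.

Write binary forms in variables $x,y$, and let a form $g$ act on other forms by $\tilde g=g(-\partial_y,\partial_x)$.
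For $q\ge4$ and $r\ge2q-3$ consider the equivariant bilinear map
\[
B_q\times B_r\to B_1\otimes B_{r-q+1}\cong B_{r-q+2}\oplus B_{r-q},\qquad
(h,F)\mapsto x\otimes\widetilde{h_x}F+y\otimes\widetilde{h_y}F .
\]
If $h$ has distinct roots, then $h_x$ and $h_y$ are coprime, so the ideal they generate contains all of $B_r$.
The image of $(h,F)$ is then nonzero for $F\ne0$. This gives the following step.
\begin{quote}
Let $h$ be a covariant of degree $e$ and order $q\ge4$ whose general value has distinct roots, and let $r\ge2q-3$.
Then $F$ can be replaced by a nonzero covariant with coordinates in $I$, of degree $d+e$ and order at most $r-q+2$.
\end{quote}
Taking for $h$ the identity map of $B_N$, at most $r/(N-2)$ times, we reach $r\le2N-4$.

Next let $j\ge2$ be even with $2j<N$, and consider the transvectant
\[
h_j(f)=\sum_i(-1)^i\binom{N-j}{i}(\partial_x^{N-j-i}\partial_y^if)(\partial_x^i\partial_y^{N-j-i}f),
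\]
a covariant of degree $2$ and order $2j$.
Its differential at $x^N+y^N$ is a nonzero multiple of $g\mapsto x^j\partial_y^{N-j}g+y^j\partial_x^{N-j}g$.
Evaluating on $x^iy^{N-i}$ and $x^{N-i}y^i$ for $0\le i\le j$ shows that the differential is onto $B_{2j}$.
So $h_j$ is dominant, and its general value has distinct roots.
If $6\le r\le2N-4$, take the largest even $j$ with $4j-3\le r$.
Then $j\ge2$ and $2j<N$, and the step lowers the order to at most $\min(r-2,\,r/2+5)$.
After $O(\log N)$ steps we have $r\le4$.

It remains to treat $r=2$ and $r=4$.
A general form in $B_8$ has a closed orbit and stabilizer $\{\pm1\}$.
Every vector of $B_r$ is therefore the value at this form of an equivariant map defined on the orbit,
and such a map extends to $B_8$ by complete reducibility.
So there are homogeneous equivariant maps $G_0,\ldots,G_r:B_8\to B_r$ whose values at a general point form a basis.
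They do not depend on $N$.
Since $h_4$ is dominant, the invariant pairing of $F$ with some $G_i\circ h_4$ is nonzero.
It is an invariant lying in $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mu=\min(m,s)$.
Suppose that an integer $\ell\ge2$ and real numbers $\theta>1$ and $\delta>0$ satisfy
\begin{equation}
\kappa_1:=\frac{\ell+1}{\ell-1}\,\theta\,(1+\delta)^2<\min(\kappa,2),\qquad
-12\,\ell^2\log(1-p)<\delta^2\mu,
\label{choice}
\end{equation}
where $p=\gamma(\theta)^{(1-1/\ell)\mu}$.
Let $N$ be large and even, and put
\[
d=\left\lceil\frac{\kappa_1}{1+\delta}\cdot\frac{sN}{m}\right\rceil,\qquad D=N+d,\qquad M=\min(N,d).
\]
We show two things:
(i) $\dim Z_{N,d}\ge e^{-\delta^2M/6}\binom DN$, and
(ii) $Z_{N,d}$ has a submodule $B_r$ with $r<\delta Nd$.
By Lemma \ref{spin}, (ii) gives a nonzero invariant in $Z_{N,d'}$ with $d'\le(1+\delta)d+O(\log N)$,
and this is at most $\kappa sN/m$ for large $N$.

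For (i), let
\[
a=\lfloor m/\ell\rfloor,\quad b=\lfloor s/\ell\rfloor,\quad m'=m-a,\quad s'=s+b,\quad K=\lfloor\ell^2d/s\rfloor+1 .
\]
Since $a+1\ge(m+1)/\ell$ and $b+1>s/\ell$, these numbers satisfy the inequality of Lemma \ref{points}.
For large $N$ we have $d\le2sN/m$. Hence $M\ge\mu d/(2s)$ and $K\le2\ell^2M/\mu+1$.

Choose distinct points $t_1,\ldots,t_K\in\CC$.
Let $U_i\subset V^*$ be spanned by the functionals $f\mapsto f^{(j)}(t_i)$ with $j<m'+s'$,
and let $A$ be the quotient of $\bigwedge V^*$ by the ideal generated by all $\bigwedge^{m'+1}U_i$.
The dual of $A_N$ is the space of states satisfying $C(m',s')$ at $t_1,\ldots,t_K$.
By Lemma \ref{points} we get $\dim Z_{N,d}\ge\dim A_N$.

Define $\rho$ by $\rho/(1-\rho)=m'/(\theta s')$.
Lemma \ref{tail} gives $\Pr(\Bin(m'+s')>m')\le p$.
Applying Lemma \ref{harris}(i) $K$ times, we obtain
\[
\pi(A)\ge(1-p)^K\ge(1-p)e^{-\eta M},\qquad \eta:=-\frac{2\ell^2}{\mu}\log(1-p)<\frac{\delta^2}{6}.
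\]
By the choice of $d$ we also have $\rho/(1-\rho)\ge(1+\delta)N/d$.
The function $\gamma$ decreases on $[1,\infty)$,
and $\gamma(1+\delta)=1-\delta^2/(2+\delta)^2\le e^{-\delta^2/6}$ because $(1+\delta)^2<2$.
So Lemma \ref{tail} gives $\Pr(\Bin(D)\le N)\le e^{-\delta^2M/6}$.
By Lemma \ref{harris}(ii),
\[
\frac{\dim A_N}{\binom DN}\ge\pi(A)-\Pr(\Bin(D)<N)\ge(1-p)e^{-\eta M}-e^{-\delta^2M/6}.
\]
As $M$ grows linearly with $N$, this shows (i) for large $N$.

For (ii), recall that the Slater determinants at $t=0$ correspond to the partitions $\lambda$ in an $N\times d$ rectangle,
and have weights $2|\lambda|-Nd$.
For uniformly random $\lambda$, the size $|\lambda|$ is distributed as the number of pairs $(i,j)$ with $X_i>Y_j$,
where $X_1,\ldots,X_N,Y_1,\ldots,Y_d$ are independent and uniform on $[0,1]$.
Hoeffding's inequality for two-sample $U$-statistics \cite[\S5b]{Hoe} states that
$\Pr(|\lambda|/(Nd)\ge\frac12+\tau)\le e^{-2\tau^2M}$ for $\tau>0$.
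Suppose that every irreducible summand of $Z_{N,d}$ has highest weight at least $\delta Nd$.
Counting highest weight vectors, we get
\[
\dim Z_{N,d}\le(Nd+1)\,e^{-\delta^2M/2}\binom DN,
\]
which contradicts (i) for large $N$. This shows (ii).

It remains to satisfy (\ref{choice}).
Given $\kappa>1$, choose $\ell,\theta,\delta$ so that the first inequality holds.
The second then holds for all large $\mu$.
For $\kappa=1.9$ take $\ell=25$, $\theta=5/3$ and $\delta=1/50$, so that $\kappa_1<1.88$.
If $\mu\ge200$ then $p\le(15/16)^{192}<e^{-12}$, and
$-12\ell^2\log(1-p)<0.05<0.08\le\delta^2\mu$.

Finally let $m,s\ge200$ and $N=km$, with $k$ large and divisible by $4$.
We have found a nonzero invariant in $Z_{N,d'}$ with $d'\le1.9sk<2s(k-1)$, so (M) fails.
Since $4\mid N$, the ring $\CC[B_N]$ has nonzero invariants $J_2$ and $J_3$ of degrees $2$ and $3$;
under Hermite reciprocity they correspond to powers of the discriminants of the quadratic and the cubic.
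The form $J_2$ is nondegenerate, hence irreducible, so $J_3^2/J_2^3$ is not constant.
Thus the products $J_2^iJ_3^j$ of degree $2s(k-1)-d'$ are linearly independent, and their number tends to infinity with $k$.
Multiplying our invariant by them shows that (U) fails.
\end{proof}

\begin{rem}
For large $\mu$ one may take $\ell=\lfloor\sqrt\mu\rfloor$, $\delta=\mu^{-1/2}$ and $\theta=1+3\sqrt{\log\mu/\mu}$ in (\ref{choice}),
since then $p=\mu^{-9/4+o(1)}$.
So for large even $N$ the least number of holes in an invariant state is
$\bigl(1+O(\sqrt{\log\mu/\mu})\bigr)sN/m$, with an absolute implied constant.
\end{rem}

\section{Relation with block Vandermonde determinants}
Let $k\ge1$ and $N=km$.
For row vectors $u_1,\ldots,u_N\in\CC^m$, let $D_k(u,z)$ be the determinant of the $N\times N$ matrix whose $i$-th row is
\[
(u_i,\ z_iu_i,\ \ldots,\ z_i^{k-1}u_i).
\]
Powers of this determinant describe quantum Hall states of particles with an $SU(m)$ spin \cite{DTT}.
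Its absolute moments, for real $z_i$, govern the eigenvalues of the random block tridiagonal matrices of Rider and Valk\'o \cite{RV},
who evaluated them in the cases corresponding to $s=1$ and to $m=s=2$ below.

Let the entries of the $u_i$ be independent standard complex Gaussian variables, and define
\[
P_k(z)=\EE\bigl[D_k(u,z)^s\,D_k(\bar u,z)^s\bigr],\qquad\Psi_k=\Delta P_k .
\]
Only $u$ is conjugated here, so $P_k$ is a polynomial in $z$.
It turns out that part (E) of the rule always holds:

\begin{thm}
For all $m,s,k\ge1$, the polynomial $\Psi_k$ is a nonzero invariant in $Z_{km,\,2s(k-1)}$.
For $k\ge2$ we have
\begin{equation}
P_k(t,\ldots,t,z_{m+1},\ldots,z_N)=c\prod_{j>m}(z_j-t)^{2s}\,P_{k-1}(z_{m+1},\ldots,z_N),
\label{cluster}
\end{equation}
where $c=P_1$ is a positive constant.
\label{exist}
\end{thm}

\begin{eg}
If $m=1$ then $D_k=\pm u_1\cdots u_N\Delta$, and $\Psi_k$ is a multiple of $\Delta^{2s+1}$.
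If $s=1$, the Laplace expansion shows that $P_k$ is the sum of $\prod_{i=1}^m\Delta(S_i)^2$
over all ordered partitions of the variables into sets $S_1,\ldots,S_m$ of size $k$.
This is the expression of \cite{CGT} for the Read--Rezayi state.
\end{eg}

\begin{proof}[Proof of Theorem \ref{exist}]
Clearly $P_k$ is symmetric, of degree at most $d=2s(k-1)$ in each variable.
Column operations show that $D_k$ is unchanged by a common translation of the $z_i$.
Moreover $P_k$ is homogeneous of degree $2sm\binom k2=Nd/2$.
So $\Psi_k$ has weight zero and is fixed by translations, which means that it is invariant.

If $z_1=\cdots=z_m=0$, the matrix is block triangular, and
$D_k=\det(u_1,\ldots,u_m)\,z_{m+1}\cdots z_N\,D_{k-1}$, with $D_{k-1}$ in the remaining variables.
This gives (\ref{cluster}) for $t=0$, and hence for all $t$. By induction $P_k\ne0$.

It remains to check $C(m,s)$ at $t=0$, for $k\ge2$.
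Fix values of $z_{m+2},\ldots,z_N$, and expand $P_k$ in Schur polynomials $s_\lambda(z_1,\ldots,z_{m+1})$.
Every monomial of $s_\lambda\prod_{i<j\le m+1}(z_i-z_j)$ has an exponent equal to $\lambda_1+m$.
By (\ref{ideal}), it is enough to show that only partitions with $\lambda_1\ge s$ occur.

Let $U$ be the $(m+1)\times m$ matrix with rows $u_1,\ldots,u_{m+1}$.
For a square matrix $X$ of size $m+1$, let $D(u,X)$ be the determinant obtained from $D_k(u,z)$
by replacing the first $m+1$ rows with $(U,XU,\ldots,X^{k-1}U)$. Put
\[
F(X)=\EE\bigl[D(u,X)^s\,D(\bar u,X^T)^s\bigr].
\]
Then $F(\mathrm{diag}(z_1,\ldots,z_{m+1}))=P_k$.
For unitary $g$, the substitution $(U,X)\mapsto(gU,gXg^{-1})$ preserves the Gaussian measure,
and multiplies the two determinants by $\det g$ and $\overline{\det g}$.
So $F$ is invariant under conjugation.

By the Cauchy decomposition, the ring of polynomials in $X$ is $\bigoplus_\lambda M_\lambda$,
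where $M_\lambda$ is the span of the matrix coefficients of the irreducible polynomial representation of $GL_{m+1}$ with highest weight $\lambda$.
The conjugation invariants in $M_\lambda$ are the multiples of the character $s_\lambda$.
So we have to show that $F$ lies in $J=\bigoplus_{\lambda_1\ge s}M_\lambda$.

All coordinates of all weights of the representation $\lambda$ are at most $\lambda_1$.
Hence a monomial of degree at least $s$ in the first row of $X$ lies in $J$.
Since $J$ is stable under $X\mapsto gX$, it follows that $\mathfrak p_v^s\subset J$ for every nonzero row vector $v$,
where $\mathfrak p_v$ is the prime ideal generated by the entries of $vX$.
Now fix $u$. As $U$ has more rows than columns, there is a $v\ne0$ with $vU=0$.
If $vX=0$, then $v$ annihilates $(U,XU,\ldots,X^{k-1}U)$, so $D(u,X)=0$.
Thus $D(u,X)\in\mathfrak p_v$, and the integrand defining $F$ lies in $J$ for every $u$.
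Its degree is bounded, so $F\in J$.
\end{proof}

\section{The cases $m=2$ and $k=2$}
In these two cases the whole rule holds, including the absence of states of nonzero spin:

\begin{thm}
Let $s\ge1$, $k\ge2$ and $N=km$, and suppose that $m=2$ or $k=2$.
Then $Z_{N,2s(k-1)}=\CC\Psi_k$, and $Z_{N,d}=0$ for $d<2s(k-1)$.
Moreover $\Psi_2$ is a multiple of the Pfaffian of the matrix $\bigl((z_i-z_j)^{2n-1}\bigr)_{i,j\le2m}$.
\label{unique}
\end{thm}

For $m=2$ we use the familiar method of bringing two particles together (cf.\ \cite{RR,JRS}).
The difficulty is that a state may vanish to high order when we do so.
The next lemma gives a bound which is independent of this order.

\begin{lem}
Let $f(z_1,z_2,z_3)$ be an antisymmetric polynomial which lies in $((z_1-t)^n,(z_2-t)^n,(z_3-t)^n)$ for all $t$.
Suppose that $\Delta^a$ divides $f$, where $a$ is odd.
Then the restriction of $f/(z_1-z_2)^a$ to $z_1=z_2=t$ is divisible by $(z_3-t)^{2n-2}$.
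\label{three}
\end{lem}
\begin{proof}
The space of all such $f$ is graded, and is stable under $\partial_1+\partial_2+\partial_3$ and under multiplication by $e_1=z_1+z_2+z_3$.
If $f=\sum_je_1^jf_j$ with $f_j$ translation invariant, descending induction on $j$ shows that every $f_j$ belongs to this space.
So we may assume that $f$ is translation invariant and homogeneous, say of degree $E$.
The restriction is then a multiple of $(z_3-t)^{E-a}$.
Put $r=E-2n+2$. We suppose that $f\ne0$ and $r\le a-1$, and derive a contradiction.
Note that $3a\le E\le a+2n-3$, so $r<n-1$.

Let $x=z_1-z_2$, $y=z_2-z_3$ and $w=z_3-z_1$.
The translation invariant polynomials form the ring $R=\CC[x,y,w]/(x+y+w)$.
Each $R_j$ is dual to the part $S_j$ of degree $j$ of $S=\CC[\partial_1,\partial_2,\partial_3]/(\partial_1+\partial_2+\partial_3)$.
The hypothesis at $t=0$ says that $f$ is annihilated by the monomials in $S_E$ whose exponents are all at most $n-1$.
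If $r\ge0$, these are the monomials
\[
(\partial_1\partial_2\partial_3)^r(\partial_2\partial_3)^{\beta_1}(\partial_1\partial_3)^{\beta_2}(\partial_1\partial_2)^{\beta_3},
\qquad\beta_1+\beta_2+\beta_3=n-1-r .
\]
The three quadrics here span $S_2$. So these monomials span
\[
(\partial_1\partial_2\partial_3)^rS_{E-3r}=\partial_1^rS_{E-r}\cap\partial_2^rS_{E-r}\cap\partial_3^rS_{E-r}.
\]
For $r=0$ this gives $f=0$. For $r<0$ the same argument applies to $x^{-r}f$.
So $r\ge1$. The annihilator of $\partial_3^rS_{E-r}$ in $R_E$ is $x^{2n-1}R_{r-1}$, and therefore
\[
f\in x^{2n-1}R_{r-1}+y^{2n-1}R_{r-1}+w^{2n-1}R_{r-1}.
\]

Antisymmetrizing, we see that $f$ is a cyclic sum of $x^{2n-1}g$, where $g\in R_{r-1}$ is symmetric in $z_1,z_2$.
Such a $g$ is a polynomial in $x^2$ and $y-w$, and $(y-w)^2=x^2-4yw$.
Let $\epsilon\in\{0,1\}$ have the parity of $r-1$, and let $l=\lceil r/2\rceil$.
Then $f$ is a linear combination of
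\[
(xyw)^i\sum_{\mathrm{cyclic}}x^{E-\epsilon-3i}(y-w)^\epsilon\qquad(0\le i<l).
\]
Put $u=-(xy+yw+wx)$ and $v=xyw=-\Delta$.
Let $p_j$ and $h_j$ be the power sums and the complete symmetric polynomials in $x,y,w$.
Up to a nonzero constant, the $i$-th polynomial above is $((x-y)(y-w)(w-x))^\epsilon g_i$, where
\[
g_i=\frac{v^i\,p_{E-3i}}{E-3i}\quad(\epsilon=0),\qquad g_i=v^i\,h_{E-3-3i}\quad(\epsilon=1).
\]
The first factor is coprime to $v$.
So some nontrivial linear combination of $g_0,\ldots,g_{l-1}$ is divisible by $v^a$ in $\CC[u,v]$.

Since $a$ is odd and $r\le a-1$, we have $2l-1\le a-2$.
For $0\le j<l$ put $\alpha_j=(E-3\epsilon-6j-3)/2$.
This is an integer, and it is positive because $E\ge3a$.
The coefficients of $u^{\alpha_j}v^{2j+1}$ in our linear combination all vanish.
On the other hand, $(1-xT)(1-yT)(1-wT)=1-uT^2-vT^3$.
So for $2\alpha+3\beta=j$ and $\alpha\ge1$, the coefficient of $u^\alpha v^\beta$ is
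$\frac1\alpha\binom{\alpha+\beta-1}{\beta}$ in $p_j/j$ and $\binom{\alpha+\beta}{\beta}$ in $h_j$.
Write $h_\beta(1^b)=\binom{b+\beta-1}{\beta}$, understood as $0$ for $\beta<0$.
Up to a positive factor depending only on $j$, the coefficient of $u^{\alpha_j}v^{2j+1}$ in $g_i$ is then
$h_{2j+1-i}(1^{\alpha_j+\epsilon})$.
Setting $I=l-j$ and $J=l-i$, we conclude that
\[
\det\bigl(h_{\lambda_I-I+J}(1^{b_I})\bigr)_{1\le I,J\le l}=0,\qquad
\lambda_I=l+1-I,\quad b_I=\alpha_{l-I}+\epsilon .
\]
Here $1\le b_1<\cdots<b_l$.
By the flagged Jacobi--Trudi formula \cite{Wac}, this determinant counts the semistandard tableaux of shape $\lambda$
whose entries in row $I$ are at most $b_I$.
The tableau whose $I$-th row is filled with $I$ is one of them, so we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By (\ref{cluster}), the degree of $P_k$ in each variable is exactly $2s(k-1)$.
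Also $Z_{N,d}\subset Z_{N,d+1}$ as spaces of polynomials.
So for the first two assertions it is enough to show that $\dim Z_{N,2s(k-1)}\le1$.

Let $m=2$. We use induction on $k$, starting from the trivial case $k=1$.
Take $0\ne\Psi\in Z_{2k,2s(k-1)}$. Its degree in each variable is at most $(2n-2)(k-1)+1$.
Let $a$ be its order of vanishing along $z_1=z_2$.
Then $a$ is odd and $\Delta^a$ divides $\Psi$.
Apply Lemma \ref{three} to the variables $z_1,z_2,z_j$, for each $j\ge3$. This gives
\[
G:=\frac{\Psi}{(z_1-z_2)^a}\bigg|_{z_1=z_2=t}=\prod_{j\ge3}(z_j-t)^{2n-2}\cdot H(t,z_3,\ldots,z_N)
\]
with a polynomial $H\ne0$.
As $G$ is a multiple of the restriction of $\partial_1^a\Psi$,
it satisfies $C(2,s)$ at every point in the variables $z_3,\ldots,z_N$.
By the remark after (\ref{ideal}) so does $H$, since $t$ is an indeterminate.
Thus the coefficients of $H$, as a polynomial in $t$, lie in $Z_{2k-2,2s(k-2)}$.
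By induction $H=h(t)\Psi_{k-1}(z_3,\ldots,z_N)$ for a polynomial $h$.

Now $G$ is divisible by $(z_3-z_4)^a$, while $\Psi_{k-1}$ vanishes only to first order along $z_3=z_4$ by Theorem \ref{exist}.
So $a=1$. The degree of $G$ in $t$ is then at most $2(2n-2)(k-1)=(2n-2)(N-2)$, which forces $h$ to be constant.
We have shown that the linear map $\Psi\mapsto(\Psi/(z_1-z_2))|_{z_1=z_2}$ is injective and takes values in a line.
This settles the case $m=2$.

Let $k=2$. Then $N=2m$ and $\dim V=2n$, and $V$ carries an invariant symplectic form $\omega$.
Let $\mathfrak g\subset\mathfrak{sp}(V)$ be the Lie algebra of all elements which annihilate $Z_{2m,2s}$.
It is normalized by $SL_2$.
By the conditions at $0$ and $\infty$, every Slater determinant occurring in an element of $Z_{2m,2s}$ has exactly $m$ exponents smaller than $n$.
So $\mathfrak g$ contains the operator which multiplies $z^j$ by $-1$ for $j<n$ and by $1$ for $j\ge n$.
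Its commutator with $\partial_z$ has rank one.
Identifying $\mathfrak{sp}(V)$ with $\mathrm{Sym}^2V$, we get $v^2\in\mathfrak g$ for all $v$ in some nonzero $SL_2$-orbit $O$.

The orbit $O$ is irreducible and spans $V$, so $\omega(v,w)\ne0$ on a dense subset of $O\times O$.
Since $[v^2,w^2]$ is a nonzero constant times $\omega(v,w)vw$, it follows that $vw\in\mathfrak g$ for all $v,w\in O$.
Hence $\mathfrak g=\mathfrak{sp}(V)$.
The $\mathfrak{sp}(V)$-invariants in $\bigwedge^{2m}V$ are the multiples of the $m$-th power of the invariant bivector $(z_1-z_2)^{2n-1}$.
This power is a multiple of the stated Pfaffian.
\end{proof}

\begin{rem}
Statement (E) is now known for all $m$ and $s$.
Statements (U) and (M) hold if $m\le2$ or $s=1$, and fail if $m,s\ge200$.
For the remaining pairs $(m,s)$ we have decided them only when $k=2$.
We have not tried to optimize the number $200$.
\end{rem}

\end{document}
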